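\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{On the domain of the $P(\phi)_2$ and exponential Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spatially cut-off $P(\phi)_2$ Hamiltonian $H=H_0+V$ is shown to be
self-adjoint on $D(H_0)\cap D(V)$ for every semibounded polynomial $P$.
This was known up to degree four. The proof combines a commutator estimate
with a pointwise bound on the gradient of $V$. For smooth cutoffs we also
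show that $H_0^s(H+b)^{-s}$, $s\ge0$, is bounded precisely when $s<3/2$.
For the interactions $e^{\gamma\phi}$ and $\cosh\gamma\phi$ on an interval,
with $\gamma^2<4\pi$, the domain is $D(H_0)\cap D(V)$ if and only if
$\gamma^2<2\pi$.
\end{abstract}

\section{Introduction}

The Hamiltonian construction of a self-interacting Bose field in two
space-time dimensions starts from
$$
H=H_0+V,\qquad V=\int g(x)\wick{P(\phi(x))}\,dx .
$$
In 1968 Glimm and Jaffe \cite{GJ} proved that for the quartic interaction
$H$ is self-adjoint on $D(H_0)\cap D(V)$. For a semibounded polynomial of
arbitrary degree $d$, essential self-adjointness followed soon after
\cite{Ro1,Se,SHK}, but the domain was not determined. Rosen \cite{Ro2}
showed that $N^p(H+b)^{-p}$ and $H_0(H+b)^{-d/2}$ are bounded, where $N$ is
the number operator, and in the quartic case he also controlled $H_0^s$ for
$s<3/2$. The spectral and scattering theory of the model \cite{DG,GP} uses
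his estimates in place of the missing description of $D(H)$, see
\cite[Sections 1.2 and 8]{GP}. The identity $D(H)=D(H_0)\cap D(V)$ is
sometimes written down when essential self-adjointness is quoted, as in
\cite[Section 2]{AMZ}, but to our knowledge it has not been proved for
$d>4$.

We prove it for all $d$ and all nonnegative $g\in L^1\cap L^2$. Thus the
exponent $d/2$ above can be replaced by $1$. For smooth $g$ we bound
$|V|^p$ for all $p$, and $H_0^s$ for all $s<3/2$, by the same power of
$H+b$, and we show that $3/2$ cannot be reached
(Corollary~\ref{cor:poly}). These statements follow from two general
theorems which allow any massive dispersion relation. For the special case
$H_0=N$, a domain theorem was obtained by Shigekawa \cite{Shi}. We also
treat the exponential interaction, for which H{\o}egh-Krohn \cite{HK} proved
essential self-adjointness when $\gamma^2<2\pi$, and whose analogues on the
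circle are studied through forms and semigroups in \cite{GKRV,GGV}. There
the domain identity holds exactly for $\gamma^2<2\pi$
(Theorem~\ref{thm:exp}).

Our starting point is the method of Hasler and Herbst \cite{HH} for
Pauli--Fierz operators, whose double commutator estimate has a precursor in
\cite{GJ}. One regularizes with a resolvent and shows that the cross term in
$\|H\psi\|^2$ is positive up to commutators. In our case the double
commutator $[V,[V,H_0]]$ is ultraviolet divergent. We therefore commute $V$
through a single annihilation operator and keep the whole one-particle
energy on $\psi$ (Lemma~\ref{lem:comm}). The error is the gradient of $V$. A
variant of Nelson's argument \cite{Ne} bounds it pointwise by a power less
than one of $V_++\Lambda$, where $\Lambda$ is a field-dependent scale
controlled by $H_0$ (Lemma~\ref{lem:poly}). For exponentials there is no such
gain, and we compare $V$ with its time integral instead
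(Lemma~\ref{lem:upper}). Section~2 states the general theorems, Section~3
the results for the two models, and Section~4 contains the proofs. Two
elementary lemmas are proved in the Appendix.

\section{Model and Statement of Results}

Let $\hh$ be a separable complex Hilbert space with a conjugation. Its norm
is written $|\cdot|$. Let $\omega\ge m>0$ be a self-adjoint operator in
$\hh$ which commutes with the conjugation. We identify the symmetric Fock
space over $\hh$ with $L^2(Q,\mu)$, see \cite{Si}. The vacuum is then the
function $1$, and for real $h$ the field $X(h)=a(h)+a^*(h)$ is a centered
Gaussian variable of variance $|h|^2$. Put
$$
H_0=d\Gamma(\omega),\qquad N=d\Gamma(1).
$$
The semigroup $e^{-tH_0}$ preserves positivity. The gradient is the closed
operator
$$
\nabla:D(N^{1/2})\to L^2(Q;\hh),\qquad (h,\nabla\psi)_\hh=a(h)\psi .
$$
The symbol $\|\cdot\|$ stands for the $L^2(\mu)$ norm of a scalar or vector
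valued function, or for an operator norm. The norm of $Bv$ is $\infty$ if
$v\notin D(B)$. A \emph{polynomial of degree at most $d$} is a square
integrable function on $Q$, with values in a Hilbert space, which lies in the
range of $\one(N\le d)$. Pointwise inequalities are meant almost everywhere,
and $V_\pm=\max(\pm V,0)$.

The following two lemmas are standard.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] For Borel $\rho\ge0$ and $\xi\in D(N^{1/2})$ we have
$\|\rho(\omega)^{1/2}\nabla\xi\|=\|d\Gamma(\rho(\omega))^{1/2}\xi\|$.
If also $\psi\in D(H_0)$, then
$$
\|\omega\nabla\psi\|\le\|H_0\psi\|,\qquad
(H_0\psi,\xi)=(\omega\nabla\psi,\nabla\xi).
$$
\item[(b)] Let $F,\psi\in D(N^{1/2})$, with $F$ real. If $\chi\in C^1(\R)$
has a bounded derivative, then $\chi(F)\in D(N^{1/2})$ and
$\nabla\chi(F)=\chi'(F)\nabla F$. If $F\psi$, $F\nabla\psi$ and
$\psi\nabla F$ are square integrable, then $F\psi\in D(N^{1/2})$ and
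$\nabla(F\psi)=F\nabla\psi+\psi\nabla F$.
\item[(c)] If $Y$ is a polynomial of degree at most $d$, then for $p\ge2$
and $\lambda>0$,
$$
\|Y\|_{L^p}\le(p-1)^{d/2}\|Y\|,\qquad
\mu(|Y|>\lambda\|Y\|)\le\exp\big(2-(\lambda/e)^{2/d}\big).
$$
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:interp}
Let $K\ge1$ and $B\ge0$ be self-adjoint and let $s>0$. If
$\|B^se^{-tK}\|\le Ct^{-s}$ for all small $t>0$, then $B^rK^{-r}$ is
everywhere defined and bounded for $0\le r<s$.
\end{lemma}

\begin{definition}
A measurable function $\Lambda:Q\to[1,\infty)$ is called admissible if
$D(H_0^p)\subset D(\Lambda^p)$ for all $p>0$.
\end{definition}

In that case $\Lambda^p(H_0+1)^{-p}$ is bounded, by the closed graph theorem.
Finite sums of admissible functions are admissible.

\medskip\noindent{\bf Hypothesis ($\boldsymbol V$).}
The function $V\in D(N^{1/2})$ is real, and there are $\eta\in(0,1)$, a
constant $C$ and an admissible $\Lambda$ such that
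\begin{equation}\label{eq:V}
V_-+|\nabla V|\le C(V_++\Lambda)^{1-\eta}.
\end{equation}

Since $V_+V_-=0$, this includes the bound $V_-\le C\Lambda^{1-\eta}$.

\begin{theorem}\label{thm:main}
Assume Hypothesis ($V$). Then $H=H_0+V$ is self-adjoint on
$D(H_0)\cap D(V)$ and bounded from below. For each $\varepsilon>0$ there is
a constant $C_\varepsilon$ with
\begin{equation}\label{eq:quad}
\|H_0\psi\|^2+\|V\psi\|^2\le(1+\varepsilon)\|H\psi\|^2
+C_\varepsilon\|\psi\|^2,\qquad\psi\in D(H).
\end{equation}
\end{theorem}

For higher powers we need some regularity of $\nabla V$.

\medskip\noindent{\bf Hypothesis ($\boldsymbol{V'}$).}
Hypothesis ($V$) holds, and for each $\sigma\in(0,\frac12)$,
\begin{equation}\label{eq:V2}
|\omega^\sigma\nabla V|\le C(V_++\Lambda)^{1+\sigma-\eta}.
\end{equation}
Here $C$ and the admissible function $\Lambda$ may depend on $\sigma$, but
$\eta$ may not.

\begin{theorem}\label{thm:higher}
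Assume Hypothesis ($V'$), and choose $b$ such that $K=H+b\ge1$. Then
$|V|^pK^{-p}$ is bounded for all $p\ge0$, and $H_0^sK^{-s}$ is bounded for
$0\le s<3/2$. If $D(K^p)\subset D(H_0^{3/2})$ for some $p$, then
$|\omega^{1/2}\nabla V|<\infty$ almost everywhere.
\end{theorem}

\section{Applications}

Let $\hh=L^2(\R,dk)$ with the conjugation $h(k)\mapsto\overline{h(-k)}$, and
let $\omega(k)=\sqrt{k^2+m^2}$ with $m>0$. For $\kappa\ge2$ and $x\in\R$ set
$$
G_{\kappa,x}(k)=\frac{e^{-ikx}\,\one(|k|\le\kappa)}{\sqrt{4\pi\omega(k)}},
\qquad\phi_\kappa(x)=X(G_{\kappa,x}).
$$
The variance of $\phi_\kappa(x)$ is $c_\kappa=|G_{\kappa,x}|^2\le C\log\kappa$.
We may take $Q=\mathcal S'(\R)$, with $\mu$ the law of the Gaussian field
$\phi$ of covariance $(2\omega)^{-1}$. Functions of $k$ act on fields as
Fourier multipliers, and $\hat u(k)=\int e^{-ikx}u(x)\,dx$.

Let $P$ be a real polynomial of even degree $d\ge2$ with positive leading
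coefficient, and let $0\le g\in L^1(\R)\cap L^2(\R)$. The $P(\phi)_2$
interaction is the $L^2(\mu)$ limit
\begin{equation}\label{eq:poly}
V=\lim_{\kappa\to\infty}V_\kappa,\qquad
V_\kappa=\int g(x)\wick{P(\phi_\kappa(x))}\,dx ,
\end{equation}
where the colons denote Wick ordering.

\begin{corollary}\label{cor:poly}
Let $V$ be given by \eqref{eq:poly}.
\begin{itemize}
\item[(a)] $H=H_0+V$ is self-adjoint on $D(H_0)\cap D(V)$, is bounded from
below, and satisfies \eqref{eq:quad}. For fixed $g$, its domain depends on
$P$ only through the degree $d$.
\item[(b)] Let in addition $0\ne g\in C_0^\infty(\R)$, and let $H+b\ge1$.
Then $|V|^p(H+b)^{-p}$ is bounded for $p\ge0$, and $H_0^s(H+b)^{-s}$ is
bounded for $0\le s<3/2$. There is no $p$ with
$D((H+b)^p)\subset D(H_0^{3/2})$.
\end{itemize}
\end{corollary}

\begin{proof}
Everything except the independence of $P$ follows from Theorems
\ref{thm:main} and \ref{thm:higher} and Lemma~\ref{lem:poly} below. Let
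$V^{(1)},V^{(2)}$ come from polynomials $P_1,P_2$ of degree $d$. For large
$\lambda$, Lemma~\ref{lem:poly}(a) applies to $\lambda P_1-P_2$ as well as
to $P_2$. Hence $-C\Lambda\le V^{(2)}\le\lambda V^{(1)}+C\Lambda$ with
$\Lambda$ admissible, and so $D(H_0)\cap D(V^{(1)})\subset D(V^{(2)})$. Now
exchange $P_1$ and $P_2$.
\end{proof}

Next let $0<\gamma<\sqrt{4\pi}$. In this range the measures
$e^{\pm\gamma\phi_\kappa(x)-\gamma^2c_\kappa/2}dx$ converge to nonzero random
measures $M^\pm$ with expectation $dx$, the Gaussian multiplicative chaos,
see \cite{RV,Sha}. For a compact interval $J$ of positive length put
\begin{equation}\label{eq:exp}
V=\lambda_+M^+(J)+\lambda_-M^-(J),\qquad\lambda_+>0,\quad\lambda_-\ge0 .
\end{equation}
Then $0\le V\in L^1(\mu)$, and we define $H$ as the form sum of $H_0$ and $V$.

\begin{theorem}\label{thm:exp}
Let $V$ be given by \eqref{eq:exp}. If $\gamma^2<2\pi$, then
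$D(H)=D(H_0)\cap D(V)$. If $2\pi\le\gamma^2<4\pi$, then
$D(H)\not\subset D(V)$.
\end{theorem}

\section{Proofs}

The positive constants $C,c$ may change from line to line. They do not depend
on the parameters $\alpha,t,E,\kappa$, on the vector being estimated, or on
the point of $Q$.

If $\psi\in D(H_0)$ and $F\ge0$ satisfy the assumptions of the product rule
in Lemma~\ref{lem:basic}(b), then Lemma~\ref{lem:basic}(a) gives the
commutator identity
\begin{equation}\label{eq:comm}
(H_0\psi,F\psi)=\|F^{1/2}\omega^{1/2}\nabla\psi\|^2
+(\omega\nabla\psi,\psi\nabla F).
\end{equation}
We apply it to a smooth version of $V_+$ and its regularization,
$$
W=\tfrac12\big(V+\sqrt{V^2+4}\,\big),\qquad
W_\alpha=W(1+\alpha W)^{-1},\quad\alpha>0 .
$$
Note that $V_+\le W\le V_++1$ and $W-V=1/W$. Moreover
$\nabla W_\alpha=\vartheta\nabla V$ with $0\le\vartheta\le(1+\alpha W)^{-2}$.
The exponents in \eqref{eq:V} and \eqref{eq:V2} lie between $0$ and $2$, so
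these inequalities imply, respectively,
\begin{equation}\label{eq:Walpha}
|\nabla W_\alpha|\le C(W_\alpha+\Lambda)^{1-\eta},\qquad
|\omega^\sigma\nabla W_\alpha|\le C(W_\alpha+\Lambda)^{1+\sigma-\eta}.
\end{equation}

\begin{lemma}\label{lem:comm}
Assume Hypothesis ($V$) and let $\varepsilon\in(0,1)$. There is a constant
$C$ such that for all $\alpha>0$ and $\psi\in D(H_0)$,
\begin{equation}\label{eq:reg}
(1-\varepsilon)\big(\|H_0\psi\|^2+\|W_\alpha\psi\|^2\big)
\le\|(H_0+W_\alpha)\psi\|^2+C\|\psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Walpha}, Young's inequality and the admissibility of $\Lambda$,
we have for every $\delta>0$
$$
\|\psi\nabla W_\alpha\|\le\delta\big(\|W_\alpha\psi\|+\|H_0\psi\|\big)
+C_\delta\|\psi\|.
$$
In particular \eqref{eq:comm} holds with $F=W_\alpha$. We drop its first
term and use $\|\omega\nabla\psi\|\le\|H_0\psi\|$. For small $\delta$ this
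gives
\begin{align*}
2\,{\rm Re}(H_0\psi,W_\alpha\psi)&\ge-2\|H_0\psi\|\,\|\psi\nabla W_\alpha\|\\
&\ge-\varepsilon\big(\|H_0\psi\|^2+\|W_\alpha\psi\|^2\big)-C\|\psi\|^2,
\end{align*}
which is \eqref{eq:reg}.
\end{proof}

The passage from such a bound to self-adjointness is a familiar argument for
sums of accretive operators, cf.\ \cite{Ok}.

\medskip\noindent{\it Proof of Theorem \ref{thm:main}.}
Given $f\in L^2(Q)$, let $\psi_\alpha=(H_0+W_\alpha+1)^{-1}f$. Then
$\|\psi_\alpha\|\le\|f\|$, and by \eqref{eq:reg} the vectors
$H_0\psi_\alpha$ and $W_\alpha\psi_\alpha$ remain bounded. Along a sequence
$\alpha\downarrow0$ we therefore have weak limits
$\psi_\alpha\to\psi\in D(H_0)$, $H_0\psi_\alpha\to H_0\psi$ and
$W_\alpha\psi_\alpha\to\zeta$. For $\xi\in D(W)$,
$$
(\xi,\zeta)=\lim(W_\alpha\xi,\psi_\alpha)=(W\xi,\psi).
$$
Hence $\psi\in D(W)$ and $(H_0+W+1)\psi=f$. So $H_0+W+1$, with domain
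$D(H_0)\cap D(W)$, is symmetric, at least $1$, and onto. Its inverse is
bounded, symmetric and injective, and thus it is self-adjoint.

Letting $\alpha\downarrow0$ gives \eqref{eq:reg} with $W$ in place of
$W_\alpha$ on this domain. The function $W-V$ lies between $0$ and
$1+C\Lambda^{1-\eta}$. It is therefore infinitesimally bounded relative to
$H_0$, and so also relative to $H_0+W$. It follows that
$D(H_0)\cap D(W)=D(H_0)\cap D(V)$ and that \eqref{eq:quad} holds. The
Kato--Rellich theorem gives self-adjointness and the lower bound. \qed

\begin{lemma}\label{lem:heat}
Assume Hypothesis ($V'$). Let $\psi=e^{-tK}f$ with $\|f\|\le1$ and $0<t\le1$,
and write $E=1/t$. Then for $p>0$ and $\sigma\in(0,\frac12)$,
$$
\||V|^p\psi\|\le CE^p,\qquad\|V\omega^{1/2}\nabla\psi\|\le CE^{3/2},\qquad
\|H_0^{1+\sigma}\psi\|\le CE^{1+\sigma}.
$$
Furthermore $V\psi\in D(N^{1/2})$ and
$\nabla(V\psi)=V\nabla\psi+\psi\nabla V$.
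\end{lemma}

\begin{proof}
Theorem~\ref{thm:main} gives $\|H_0\psi\|+\|W\psi\|\le CE$.

\step1 For every admissible $\Lambda$ and $p>0$, $\|\Lambda^p\psi\|\le CE^p$.

\medskip\noindent We claim that
\begin{equation}\label{eq:dom}
|e^{-tH}f|^2\le\big(e^{-tH_0}|f|\big)\big(e^{-t(H_0+2V)}|f|\big).
\end{equation}
If $T$ preserves positivity and $f_1,f_2\ge0$, then
$(T\sqrt{f_1f_2})^2\le(Tf_1)(Tf_2)$. Together with the Trotter formula this
proves \eqref{eq:dom} for the bounded potentials
$V^{[n]}=\max(-n,\min(V,n))$. For $\lambda=1,2$ the operators
$H_0+\lambda V^{[n]}$ are uniformly bounded from below. They converge to
$H_0+\lambda V$ on $D(H_0)\cap D(V)$, where that operator is self-adjoint by
Theorem~\ref{thm:main}. So the semigroups converge strongly, and
\eqref{eq:dom} follows. Consequently
$$
\|\Lambda^pe^{-tH}f\|^2\le
\|\Lambda^{2p}e^{-tH_0}\|\,\|e^{-t(H_0+2V)}\|\le CE^{2p}.
$$

\step2 For every $p>0$, $\|W^p\psi\|\le CE^p$.

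\medskip\noindent By H\"older's inequality we may take $p$ to be an integer.
We use induction, so let $p\ge2$. Put $\tau=\eta/p$, $\sigma=(1-\tau)/2$, and
$$
x=\|W_\alpha^p\psi\|,\qquad y=\|W_\alpha^{p-1/2}\omega^{1/2}\nabla\psi\|,
\qquad z=x+y+E^p .
$$
These numbers are finite. From \eqref{eq:comm} with $F=W_\alpha^{2p-1}$ and
from $W_\alpha\le W$ we get
\begin{align}
x^2+y^2\le{}&x\,\|W^{p-1}(H_0+W)\psi\|\nonumber\\
&+(2p-1)\int W_\alpha^{2p-2}|\psi|\,|\omega^\sigma\nabla W_\alpha|\,
|\omega^{1-\sigma}\nabla\psi|\,d\mu .\label{eq:xy}
\end{align}
We have $W^{p-1}(H_0+W)\psi=W^{p-1}H\psi+W^{p-2}\psi$ and
$H\psi=e^{-tK/2}(He^{-tK/2}f)$. By the induction hypothesis the first term
in \eqref{eq:xy} is thus at most $CE^px$. For the second we use
\eqref{eq:Walpha} and
$|\omega^{1-\sigma}v|\le|\omega^{1/2}v|^{1-\tau}|\omega v|^\tau$. Since
$$
\big[2p-2-(1-\tau)(p-\tfrac12)\big]+(1+\sigma-\eta)=p-\tau
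$$
and the bracket is positive, the integrand is at most
$$
C(W_\alpha+\Lambda)^{p-\tau}|\psi|\,
\big|W_\alpha^{p-1/2}\omega^{1/2}\nabla\psi\big|^{1-\tau}
|\omega\nabla\psi|^\tau .
$$
By H\"older's inequality and Step 1, its integral is at most
$Cz^{1-\tau/p}y^{1-\tau}E^\tau\le Cz^{2-\tau}$. Hence
$z^2\le CE^pz+Cz^{2-\tau}$, which forces $z\le CE^p$. Now let
$\alpha\downarrow0$.

\step3 The assertions of the lemma hold.

\medskip\noindent Since $|V|+|\nabla V|\le C(W+\Lambda)$, Steps 1 and 2 give
the first bound. Apply \eqref{eq:comm} to $F=(n\arctan(V/n))^2$ and let
$n\to\infty$. This yields
$$
\|V\omega^{1/2}\nabla\psi\|^2\le
\|H_0\psi\|\big(\|V^2\psi\|+2\|V\psi\nabla V\|\big)\le CE^3 .
$$
Because $\omega\ge m$, the product rule now applies to $V\psi$.

Let $\sigma\in(0,\frac12)$ be arbitrary and set
$\rho(u)=\min(E^{2\sigma-1}u,u^{2\sigma})$. For $u_i\ge0$,
$$
\Big(\sum_iu_i\Big)^{2\sigma}\le\Big(\sum_{u_i\le E}u_i\Big)^{2\sigma}
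+\sum_{u_i>E}u_i^{2\sigma}\le E^{2\sigma}+\sum_i\rho(u_i).
$$
Thus $H_0^{2\sigma}\le E^{2\sigma}+d\Gamma(\rho(\omega))$. By
Lemma~\ref{lem:basic}(a), \eqref{eq:V2} and the bounds already proved,
$$
\|H_0^\sigma V\psi\|\le E^\sigma\|V\psi\|
+E^{\sigma-1/2}\|V\omega^{1/2}\nabla\psi\|+\|\psi\,\omega^\sigma\nabla V\|
\le CE^{1+\sigma}.
$$
Also
$\|H_0^\sigma H\psi\|\le\|H\psi\|^{1-\sigma}\|H_0H\psi\|^\sigma\le CE^{1+\sigma}$
by Theorem~\ref{thm:main}. The last bound follows from
$H_0\psi=H\psi-V\psi$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:higher}.}
The boundedness statements follow from Lemmas \ref{lem:heat} and
\ref{lem:interp}. Suppose that $D(K^p)\subset D(H_0^{3/2})$, and let
$\psi=e^{-K}f$. Then $V\psi=H\psi-H_0\psi\in D(H_0^{1/2})$, so
$\omega^{1/2}\nabla(V\psi)$ is square integrable. By Lemma~\ref{lem:heat} so
is $\omega^{1/2}(\psi\nabla V)$. Hence $\psi$ vanishes on the set where
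$|\omega^{1/2}\nabla V|=\infty$. The range of $e^{-K}$ is dense, so this set
has measure zero. \qed

\medskip
From here on we work in the setting of Section~3. Let $E$ run through
$2,4,8,\dots$, and let $\Sigma_E$ be the $\sigma$-algebra generated by the
$X(h)$ with $h$ supported in $[-E,E]$. A family of events $B_E\subset Q$ will
be called \emph{rare} if
$$
\|\one_{B_E}\one(H_0\le E)\|=O(E^{-p})\quad\text{for every }p .
$$
The union of two rare families is rare.

\begin{lemma}\label{lem:rare}
\begin{itemize}
\item[(a)] If $(B_E)$ is rare, then $\Lambda(\phi)=\min\{E:\phi\notin B_E\}$
is finite almost everywhere and admissible.
\item[(b)] If $\mu(B_E)\le Ce^{-cE^2}$, then $(B_E)$ is rare.
\item[(c)] If $\mu(B_E\,|\,\Sigma_E)\le Ce^{-cE^a}$ for some $a>0$, then
$(B_E)$ is rare.
\end{itemize}
\end{lemma}

\begin{proof}
(a). Since $\{\Lambda>E\}\subset B_E$,
\begin{align*}
\|\Lambda^p\psi\|^2&\le C\|\psi\|^2+C\sum_EE^{2p}\|\one_{B_E}\psi\|^2\\
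&\le C\|\psi\|^2+C\sum_EE^{2p}\|\one(H_0>E)\psi\|^2\le C\|(H_0+1)^p\psi\|^2 .
\end{align*}
The choice $\psi=1$ shows that $\Lambda$ is finite almost everywhere.

\noindent(b). A vector $\psi$ in the range of $\one(H_0\le E)$ is a
polynomial of degree at most $E/m$. By H\"older's inequality and
Lemma~\ref{lem:basic}(c),
$\|\one_{B_E}\psi\|\le\mu(B_E)^{1/4}3^{E/(2m)}\|\psi\|$.

\noindent(c). Such a $\psi$ contains no particle with $|k|>E$, so it is
$\Sigma_E$-measurable. Therefore
$\|\one_{B_E}\psi\|^2=\int\mu(B_E\,|\,\Sigma_E)|\psi|^2d\mu$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $V$ be given by \eqref{eq:poly}, and let $\eta=1/(2d)$.
\begin{itemize}
\item[(a)] Hypothesis ($V$) holds.
\item[(b)] If $g\in C_0^\infty(\R)$, then Hypothesis ($V'$) holds.
\item[(c)] If $g\ne0$, then $|\omega^{1/2}\nabla V|=\infty$ on a set of
positive measure.
\end{itemize}
\end{lemma}

\begin{proof}
Being a polynomial, $V$ belongs to $D(N^{1/2})$. Put
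$$
L=\log\kappa,\qquad S_\kappa=(V_\kappa)_++L^{d/2},\qquad
u_j(x)=g(x)\wick{P^{(j)}(\phi_\kappa(x))}\quad(1\le j\le d).
$$
The Wick polynomial $\wick{P^{(j)}(\phi_\kappa)}$ is a fixed linear
combination of monomials $\phi_\kappa^ac_\kappa^l$ with $a+2l\le d-j$. Hence,
by Young's inequality, for $j\ge1$,
$$
|\wick{P^{(j)}(\phi_\kappa)}|\le C(\phi_\kappa^2+L)^{(d-1)/2},\qquad
\wick{P(\phi_\kappa)}\ \ge c(\phi_\kappa^2+L)^{d/2}-CL^{d/2}.
$$
We integrate against the finite measure $g\,dx$ and use H\"older's
inequality. Since $\nabla V_\kappa=\int u_1(x)G_{\kappa,x}\,dx$, the result is
\begin{equation}\label{eq:cut}
V_\kappa\ge-CL^{d/2},\qquad\|u_j\|_{L^1(\R)}\le CS_\kappa^{1-1/d},\qquad
|\nabla V_\kappa|\le CL^{1/2}S_\kappa^{1-1/d}.
\end{equation}
We also need a convolution bound. For $0<a<1$ one has
$(\omega^{-a}*\omega^{-1})(k)\le C\omega(k)^{-a}\log(2+|k|)$. Iterating, we
find for $0<\sigma<\sigma'<\frac12$ and $1\le j\le d$,
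\begin{equation}\label{eq:conv}
\int|\hat u(k_1+\dots+k_j)|^2\omega(k_1)^{2\sigma}
\prod_{i=1}^j\frac{dk_i}{\omega(k_i)}
\le C\int|\hat u(k)|^2\omega(k)^{2\sigma'-1}dk .
\end{equation}

\noindent(a). The $j$-particle component of $V$ is a multiple of
$\hat g(k_1+\dots+k_j)\prod_i\omega(k_i)^{-1/2}$. That of $V-V_\kappa$ is its
restriction to $\max_i|k_i|>\kappa$. So \eqref{eq:conv} with $\sigma=1/4$
shows that the polynomial $Y_\kappa=(V-V_\kappa,\nabla V-\nabla V_\kappa)$
satisfies $\|Y_\kappa\|\le C\kappa^{-1/4}$.

Choose $\kappa=E^{4d}$ and $B_E=\{|Y_\kappa|>1\}$. By
Lemma~\ref{lem:basic}(c), $\mu(B_E)\le Ce^{-cE^2}$, so this family is rare.
Outside $B_E$, \eqref{eq:cut} and $L=4d\log E$ give
$$
V_-+|\nabla V|\le CL^{d/2}+CL^{1/2}(V_++L^{d/2})^{1-1/d}
\le C(V_++E)^{1-\eta}.
$$
Take $\Lambda$ from Lemma~\ref{lem:rare}(a). The set $\{\Lambda=E\}$ is
disjoint from $B_E$, and \eqref{eq:V} follows.

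\medskip\noindent(b). This time choose $\kappa=E$. Fix $\sigma\in(0,\frac12)$
and $0<\delta\le1/(4d)$ with $\sigma+\delta<\frac12$. Consider
$$
Z=\big(\kappa^\sigma(V-V_\kappa),\ \omega^\sigma\nabla V\big).
$$
For $\kappa'>\kappa$ the field $\chi=\phi_{\kappa'}-\phi_\kappa$ is
independent of $\Sigma_E$, and the binomial formula for Wick powers gives
\begin{align*}
V_{\kappa'}-V_\kappa&=\sum_{j=1}^d\frac1{j!}\int u_j(x)\wick{\chi(x)^j}\,dx,\\
\nabla V_{\kappa'}&=\sum_{j=1}^d\frac1{(j-1)!}
\int u_j(x)\wick{\chi(x)^{j-1}}\,G_{\kappa',x}\,dx .
\end{align*}
We compute second moments with respect to $\chi$ and let $\kappa'\to\infty$,
using Fatou's lemma. Every momentum of $\chi$ satisfies $\omega(k)\ge\kappa$.
Hence both components of $Z$ lead to integrals bounded by the left side of
\eqref{eq:conv} with $u=u_j$. By \eqref{eq:conv} and \eqref{eq:cut},
\begin{align}
\E\big[|Z|^2\,\big|\,\Sigma_E\big]
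&\le C\sum_{j=1}^d\int|\hat u_j(k)|^2\omega(k)^{2\sigma+2\delta-1}dk\nonumber\\
&\le C\kappa^{2\sigma+2\delta}S_\kappa^{2-2/d}+C|T|^2,\label{eq:Z}
\end{align}
where $T=(\one(|k|>d\kappa)\hat u_j)_{j=1}^d$ is a polynomial with values in
$L^2(\R)^d$.

The process $\wick{P^{(j)}(\phi_\kappa(x))}$ is stationary in $x$. Its
spectral measure has mass at most $CL^{d-1}$ and is supported in
$|k|\le(d-1)\kappa$. Since $g$ is smooth,
$$
\|T\|^2\le CL^{d-1}\int_{|k|>\kappa}|\hat g(k)|^2dk\le C\kappa^{-2d}.
$$
So $\mu(|T|>1)\le Ce^{-cE^2}$. Conditionally on $\Sigma_E$, $Z$ is a
polynomial of degree at most $d$ in the remaining modes. By
Lemma~\ref{lem:basic}(c), the event
$|Z|^2>\kappa^{2\delta}\E[|Z|^2\,|\,\Sigma_E]$ has conditional probability at
most $C\exp(-cE^{2\delta/d})$. Let $B_E$ be the union of this event and
$\{|T|>1\}$. By Lemma~\ref{lem:rare}(b) and (c), the family $(B_E)$ is rare.

Outside $B_E$, \eqref{eq:Z} gives
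$|Z|\le CE^{\sigma+2\delta}S_\kappa^{1-1/d}$. For the first component this
means
$$
|V-V_\kappa|\le CE^{2\delta}S_\kappa^{1-1/d}
\le\tfrac12S_\kappa+CE^{2\delta d}.
$$
As $S_\kappa\le V_++|V-V_\kappa|+L^{d/2}$, we conclude that
$S_\kappa\le C(V_++E)$. The second component then satisfies
$$
|\omega^\sigma\nabla V|\le C(V_++E)^{1+\sigma+2\delta-1/d}
\le C(V_++E)^{1+\sigma-\eta}.
$$
Lemma~\ref{lem:rare}(a) yields \eqref{eq:V2}.

\medskip\noindent(c). The $d$-particle component of $V$ shows that
$$
\|\omega^{1/2}\nabla V\|^2\ge c\int|\hat g(k_1+\dots+k_d)|^2\,dk_1
\prod_{i=2}^d\frac{dk_i}{\omega(k_i)}=\infty .
$$
So the polynomials $Z_n=\min(\omega,n)^{1/2}\nabla V$ satisfy
$\|Z_n\|\to\infty$. By Lemma~\ref{lem:basic}(c) with $p=4$ and the
Paley--Zygmund inequality, $\mu(|Z_n|\ge\frac12\|Z_n\|)\ge c$ for all $n$.
Since $|Z_n|\le|\omega^{1/2}\nabla V|$, this proves (c).
\end{proof}

We turn to the interaction \eqref{eq:exp} and put
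$\beta=\gamma^2/(2\pi)\in(0,2)$. Let $\Phi$ be the Gaussian field on $\R^2$
whose covariance $\GG$ is the kernel of $(m^2-\Delta)^{-1}$. On bounded sets
$\gamma^2\GG(z)=-\beta\log|z|+O(1)$. The slices $\Phi_s=\Phi(s,\cdot)$ form
the stationary Markov process with semigroup $e^{-tH_0}$. Write $M_s^\pm$ for
the measures $M^\pm$ built from $\Phi_s$. For $F\ge0$ and $0\le f\in L^2(Q)$,
the Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
\int F\,(e^{-tH}f)^2d\mu
=\E\big[f(\Phi_{-t})F(\Phi_0)f(\Phi_t)e^{-A}\big],\qquad
A=\int_{-t}^tV(\Phi_s)\,ds .
\end{equation}
See \cite{Si} for bounded $V$; the general case follows by monotone
convergence of forms.

The following properties of multiplicative chaos are taken from
\cite[Theorems 2.1, 2.11, 2.12, 2.14]{RV}. Let $M=\wick{e^\Psi}dx$, where
$\Psi$ is a centered Gaussian field with covariance
$-\beta\log|x-y|+b(x,y)$, and $b$ is continuous with $|b|\le b_0$.
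\begin{itemize}
\item[(M1)] On $[0,1]$ we have $\E[M([0,1])^r]\le C(\beta,r,b_0)$ for
$-\infty<r<2/\beta$.
\item[(M2)] On a planar domain, for $0<\theta<1$, small discs $D_\rho$ of
radius $\rho$ about a fixed point satisfy
$\E[M(D_\rho)^\theta]\le C\rho^{(2+\beta/2)\theta-\beta\theta^2/2}$.
\end{itemize}
Adding a function $u$ to $\Psi$ multiplies $M$ by $e^u$ on any open set where
$u$ is continuous. We also use the Cameron--Martin formula for a square
integrable linear functional $\ell$ of $\Phi$, and its limiting form
\cite{Sha}. For $F\ge0$ they read
\begin{align}
\E[e^\ell F(\Phi)]&=e^{\E\ell^2/2}\,\E\big[F(\Phi+\E[\ell\Phi])\big],
\label{eq:CM}\\
\E\int F(\Phi,x)\,M_0^+(dx)&=\int\E\big[F(\Phi+\gamma\GG_x,x)\big]\,dx .
\label{eq:root}
\end{align}
Here $x\in\R$ is identified with $(0,x)$, and $\GG_x(z)=\GG(z-x)$.

\begin{lemma}\label{lem:upper}
If $2<q<2/\beta$, then $\|V^{q/2}e^{-tH}\|\le Ct^{-q/2}$ for small $t>0$.
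\end{lemma}

\begin{proof}
We estimate $\|M^+(J)^{q/2}e^{-2tH}\|$. If $\lambda_->0$, the same proof
applies to $M^-$. The norm decreases in $t$, so we may assume that $t\le1$
and that $J$ is divided into intervals $I$ of length $t$, with midpoints
$x_I$.

For $|s|\le t/2$ write $\Phi_s=\Theta_s+\Psi_s$, where
$$
\Theta_s=\theta_+(s)\Phi_t+\theta_-(s)\Phi_{-t},\qquad
\theta_\pm(s)=\frac{\sinh((t\pm s)\omega)}{\sinh(2t\omega)} .
$$
The smooth field $\Theta$ is the conditional expectation of $\Phi$ given
$(\Phi_t,\Phi_{-t})$, and $\Psi$ is independent of $(\Phi_t,\Phi_{-t})$. Let
$o_I$ be the oscillation of $\Theta$ on the square
$R_I=[-t/2,t/2]\times I$, and define weights with sum $1$ by
$$
w_I=e^{\gamma\Theta(0,x_I)}\Big/\sum_{I'}e^{\gamma\Theta(0,x_{I'})} .
$$

\step1 There is a constant $C_1$ such that
$$
\E\big[M_0^+(J)^qe^{-A}\,\big|\,\Phi_t,\Phi_{-t}\big]
\le Ct^{-q}\sum_Iw_Ie^{C_1o_I}.
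$$

\noindent The covariance of $\Psi_s$ is the Fourier multiplier
$$
\frac{(1-e^{-2(t+s)\omega})(1-e^{-2(t-s)\omega})}{2\omega(1-e^{-4t\omega})}.
$$
It differs from $(1-e^{-t|k|})/(2|k|)$ by $O(t)$ for $|k|\le1/t$, and by
$O(|k|^{-1}e^{-t|k|}+|k|^{-3})$ for $|k|>1/t$. So the difference is bounded
in $L^1(dk)$, uniformly in $s$ and $t$. This has two consequences. First,
the variance $v(s)$ of $\Theta(s,x)$ satisfies $|v(s)-v(0)|\le C$, because
the law of $\Phi_s$ does not depend on $s$. Second,
$$
\E[\Psi_s(x)\Psi_s(y)]
=\frac1{4\pi}\log\Big(1+\frac{t^2}{|x-y|^2}\Big)+O(1),
$$
with a continuous remainder. By scaling and (M1), the variables
$Y_{I,s}=t^{-1}\int_I\wick{e^{\gamma\Psi_s(x)}}dx$ have uniformly bounded
moments of each fixed order in $(-\infty,2/\beta)$.

We have
$M_s^+(dx)=e^{\gamma\Theta(s,x)-\gamma^2v(s)/2}\wick{e^{\gamma\Psi_s(x)}}dx$.
Choose $q<r<2/\beta$ and define $r'$ by $1/r+1/r'=1/q$. By the inequalities
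of Young and Jensen,
\begin{align*}
\Big(\frac{M_0^+(J)}{M_s^+(J)}\Big)^q
&\le C\Big(\sum_Iw_Ie^{\gamma o_I}Y_{I,0}\Big)^q
\Big(\sum_Iw_Ie^{-\gamma o_I}Y_{I,s}\Big)^{-q}\\
&\le C\sum_Iw_Ie^{C_1o_I}\big(Y_{I,0}^r+Y_{I,s}^{-r'}\big).
\end{align*}
Jensen's inequality also gives
$$
e^{-A}\le CA^{-q}\le Ct^{-q-1}\int_{-t/2}^{t/2}M_s^+(J)^{-q}ds .
$$
Step 1 follows on taking the expectation over $\Psi$.

\step2 If $f=e^{-tH_0}f_0$ with $0\le f_0\in L^2(Q)$, then for either sign,
$$
\E\big[w_Ie^{C_1o_I}f(\Phi_{\pm t})^2\big]
\le C\,\E\big[w_I\,(e^{-tH_0}f_0^2)(\Phi_{\pm t})\big].
$$

\noindent By the Sobolev and Poincar\'e inequalities on a square,
$$
o_I\le C\sum_{1\le|\nu|\le3}t^{-2}\int_{R_I}
|t^{|\nu|}\partial^\nu\Theta(z)|\,dz .
$$
In view of Jensen's inequality and $e^{|a|}\le e^a+e^{-a}$, it is enough to
prove the claim with $e^{C_1o_I}$ replaced by $e^\ell$. Here
$\ell=C_2t^{|\nu|}\partial^\nu\Theta(s,x)$, where $(s,x)\in R_I$,
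$1\le|\nu|\le3$, and $C_2$ is a fixed real number.

Write $\ell=(b_+\Phi_t+b_-\Phi_{-t})(x)$ with multipliers
$b_\pm=C_2t^{|\nu|}(ik)^{\nu_2}\partial_s^{\nu_1}\theta_\pm(s)$. Since
$|\nu|\ge1$ and $\theta_++\theta_-=\cosh(s\omega)/\cosh(t\omega)$,
$$
|b_\pm|\le Ce^{-t\omega/4},\qquad|b_++b_-|\le Ct\omega\,e^{-t\omega/4}.
$$
The functions $u_\pm=\E[\ell\,\Phi_{\pm t}]$ therefore satisfy
$$
|\hat u_\pm|=\frac{|b_\pm+e^{-2t\omega}b_\mp|}{2\omega}\le Cte^{-t\omega/4}.
$$
Integration over $k$ gives
$$
\E\ell^2\le C,\qquad\sup_y|\E[\ell\,\Theta(0,y)]|\le C,\qquad
\|u_\pm\|_{L^2(\R)}^2\le Ct .
$$
In particular the shift in \eqref{eq:CM} changes $w_I$ by a bounded factor,
so that
$$
\E[e^\ell w_If(\Phi_{\pm t})^2]\le C\,\E[w_If(\Phi_{\pm t}+u_\pm)^2].
$$
By Mehler's formula $f(\phi)=\E f_0(e^{-t\omega}\phi+\xi)$, where $\xi$ is
Gaussian with covariance $(1-e^{-2t\omega})/(2\omega)$. Shifting $\xi$ and
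using the Schwarz inequality gives the Gaussian case of Wang's Harnack
inequality \cite{Wa},
$$
f(\phi+u)^2\le
\exp\Big[\Big(u,\frac{2\omega}{e^{2t\omega}-1}u\Big)_{L^2(\R)}\Big]
(e^{-tH_0}f_0^2)(\phi).
$$
The exponent is at most $\|u\|_{L^2(\R)}^2/t$, which is bounded for
$u=u_\pm$. This proves Step 2.

\medskip
To finish, let $f_0\in L^2(Q)$ and $f=e^{-tH_0}|f_0|$, so that
$|e^{-2tH}f_0|\le e^{-tH}f$. We use \eqref{eq:FK}, Steps 1 and 2, and
$\sum_Iw_I=1$ to obtain
\begin{align*}
\|M^+(J)^{q/2}e^{-2tH}f_0\|^2
&\le Ct^{-q}\sum_I
\E\big[w_Ie^{C_1o_I}\big(f(\Phi_t)^2+f(\Phi_{-t})^2\big)\big]\\
&\le Ct^{-q}\|f_0\|^2 .\qedhere
\end{align*}
\end{proof}

The integrability argument in the next proof is the one behind the Seiberg
bound in \cite{DKRV}.

\begin{lemma}\label{lem:lower}
If $1\le\beta<2$, then $e^{-H}1\notin D(V)$.
\end{lemma}

\begin{proof}
Take $t=1$ in \eqref{eq:FK} and regard $A$ as a function of $\Phi$. Two
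applications of \eqref{eq:root} give
\begin{equation}\label{eq:two}
\|Ve^{-H}1\|^2\ge c\int_J\int_J|x-y|^{-\beta}\,
\E\big[e^{-A(\Phi+U)}\big]\,dx\,dy,\qquad U=\gamma\GG_x+\gamma\GG_y .
\end{equation}
Fix $x\ne y$ in $J$ and put $r=|x-y|$. Let $\ell$ be $\gamma(1-1/\beta)$
times the average of $\Phi$ over the circle of radius $r$ about $x$, and let
$u=\E[\ell\Phi]$. For $z\in R=[-1,1]\times J$,
$$
\gamma u(z)=-(\beta-1)\log\max(|z-x|,r)+O(1),\qquad
\E\ell^2\le(\beta-1)\log(1/r)+C .
$$
By \eqref{eq:CM}, the Schwarz inequality and $A\ge0$,
\begin{equation}\label{eq:shift}
\E\big[e^{-A(\Phi+U)}\big]\ge
c\,r^{\beta-1}\Big(\E\big[e^{-A(\Phi+U-u)}\big]\Big)^2 .
\end{equation}
Since $\max(|z-x|,r)\le2\max(|z-x|,|z-y|)$, we have on $R$
$$
c\le e^{\gamma(U-u)(z)}\le C\big(|z-x|^{-1-\beta}+|z-y|^{-1-\beta}\big).
$$
Let $\mathcal M^\pm(dz)=ds\,M_s^\pm(dx')$ for $z=(s,x')$. By the uniqueness
theorem of \cite{Sha}, these are the planar chaos measures of
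$\pm\gamma\Phi$. The last display gives
$$
A(\Phi+U-u)\le C\big(\mathcal M^-(R)+\Xi_x+\Xi_y\big),\qquad
\Xi_x=\int_{|z-x|\le{\rm diam}\,R}\frac{\mathcal M^+(dz)}{|z-x|^{1+\beta}} .
$$
The law of $\Xi_x$ does not depend on $x$. We split the integral into dyadic
annuli and use (M2). Since $\beta<2$, for small $\theta>0$ we get
$$
\E[\Xi_x^\theta]\le C\sum_{j\ge0}2^{-j\theta(1-\beta/2-\beta\theta/2)}<\infty .
$$
Hence $A(\Phi+U-u)\le C$ with probability at least $1/2$, uniformly in $x$
and $y$. By \eqref{eq:shift}, the integrand in \eqref{eq:two} is at least
$c|x-y|^{-1}$, and the integral diverges.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:exp}.}
Lemma~\ref{lem:lower} settles the case $\gamma^2\ge2\pi$. Let
$\gamma^2<2\pi$, that is, $\beta<1$. Lemma~\ref{lem:upper} and
Lemma~\ref{lem:interp} with $K=H+1$ and $s=q/2>1$ show that
$D(H)\subset D(V)$. For $\psi\in D(H)$ and $\xi\in D(H_0)\cap L^\infty(Q)$
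we then have $(H_0\xi,\psi)=(\xi,H\psi-V\psi)$. These $\xi$ form a core for
$H_0$, since they form a dense subspace invariant under $e^{-tH_0}$. So
$\psi\in D(H_0)$. The inclusion $D(H_0)\cap D(V)\subset D(H)$ holds for every
form sum. \qed

\section*{Appendix}

\noindent{\it Proof of Lemma \ref{lem:basic}.}
(a). On the $n$-particle space, $\nabla$ is $\sqrt n$ times the inclusion of
$\otimes_s^n\hh$ into $\hh\otimes(\otimes_s^{n-1}\hh)$. The two identities
follow by symmetry. The inequality follows from
$\sum_i\omega_i^2\le(\sum_i\omega_i)^2$, where $\omega_i$ acts on the $i$-th
factor.

\noindent(b). The chain rule, for functions of one or several variables, is
\cite[Proposition 1.2.3]{Nu}. For the product rule we may assume that $\psi$
is real. Apply the chain rule to $\chi_n(F)\chi_n(\psi)$ with
$\chi_n(v)=n\arctan(v/n)$. Then let $n\to\infty$, using dominated convergence
and the closedness of $\nabla$.

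\noindent(c). Let $\Gamma=(p-1)^{-N/2}$. This operator preserves positivity
and is a contraction from $L^2$ to $L^p$, by Nelson's hypercontractivity
theorem \cite[Theorem I.17]{Si}. The first bound follows from
$|Y|\le\Gamma|\Gamma^{-1}Y|$. For the second put $p=(\lambda/e)^{2/d}$. It is
trivial if $p<2$, and follows from Chebyshev's inequality otherwise. \qed

\medskip\noindent{\it Proof of Lemma \ref{lem:interp}.}
Let $r>0$. For $i,j\ge0$ put $Q_i=\one(2^i\le B<2^{i+1})$ and
$P_j=\one(2^j\le K<2^{j+1})$. Taking $t$ proportional to $2^{-j}$ gives
$\|B^sP_j\|\le C2^{js}$. Thus $\|Q_iP_j\|\le C\min(1,2^{(j-i)s})$, and
$$
\|B^rQ_iP_jK^{-r}\|\le C\,2^{-\min(r,s-r)|i-j|}.
$$
Schur's test gives $\sum_i\|B^rQ_iK^{-r}f\|^2\le C\|f\|^2$. On the range of
$\one(B<1)$ the operator $B^r$ is bounded. \qed

\end{document}
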